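# Rare condensation and logarithmic scaling of the zero mode in large-$N$ $\phi^4$ QFT in finite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $O(N)$ model at $N=\infty$ in a periodic cube of side $L$, starting from microscopic fluctuations, and prove three results on the zero-mode width $\sigma_0$ in the dynamically ordered phase. For almost all values of the parameters, $\sigma_0^2$ does become proportional to the volume, contrary to what was inferred from simulations. It does so for a fraction $\exp(-L^{2+o(1)})$ of the time. For all values of the parameters there is no condensate on average: the time average of $\sigma_0^2$ is asymptotic to $C_*L^2/\sqrt{\log L}$, with $C_*$ explicit and with an error bound valid on every time window. Finally, for almost all parameters, $\log\sigma_0/\log L$ is asymptotically uniformly distributed on $[\frac12,1]$.

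## I. Introduction

A quantum field released from a state of finite energy density cannot be followed by ordinary perturbation theory, because unstable modes grow until their back-reaction is of order one. The $O(N)$ model at $N=\infty$ is a standard testing ground for this regime. A basic question is whether the Goldstone bosons produced in its broken phase collect into a Bose–Einstein condensate.

Boyanovsky, de Vega, Holman and Salgado [2] found that in infinite volume $\sigma_0$ grows linearly in time, and read this as a form of condensation. Destri and Manfredini [1] integrated the same equations numerically in a box. They saw the growth stop at a time proportional to $L$, with $\sigma_0$ of order $L$. Since a condensate requires $\sigma_0^2\propto L^3$, they concluded that it never forms from microscopic initial widths.

Later work located a dynamical critical point and described the coarsening below it [3]. The closest work to ours is that of Giachetti, Solfanelli and Defenu [4]. They identified the large-$N$ equations with the integrable system of [5], separated the variables, and derived the critical point from a generalized Gibbs ensemble. For a lattice model they report, from that ensemble and from simulations, a nonzero long-time average of $\sigma_0/L^{3/2}$ in the ordered phase. Related condensation phenomena have been studied with long-range couplings [6] and in the Neumann model [7]. The literature thus contains opposite answers, and we know of no proof of either.

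In this article we settle the question in the setting of [1] with vanishing background. Macroscopic values of $\sigma_0$ do occur, but too rarely to affect time averages. The averages follow a law slightly different from $\sigma_0\sim L$.

In section II we define the model and state the results. In section III we describe the motion through the band spectrum of a Schrödinger operator in the time variable. The integrable structure used there is known [4,5,8,9]. What is new is its control as the number of bands diverges, which we apply to the zero mode in section IV. Section V lists the conclusions and some open problems. The potential-theoretic estimates are proved in the appendix.

## II. Cutoff field theory

### A. Definitions

We work in three dimensions and use the ultraviolet cutoff as unit, $\Lambda=1$. As in [1], $L/2\pi$ is an integer, and the wavevectors are $k\in(2\pi/L)\mathbb Z^3$ with $|k|\le1$. For vanishing background the widths obey

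$$
\ddot\sigma_k=-(k^2+M^2)\sigma_k+\frac1{4\sigma_k^3},\qquad M^2=m_b^2+\frac{\lambda_b}{L^3}\sum_k\sigma_k^2,\qquad m_b^2=-\lambda_b\Big(v^2+\int_k\frac1{2|k|}\Big).\tag{2.1}
$$

Here $\int_k=\int_{|k|\le1}d^3k/(2\pi)^3$ and $\lambda_b>0$. The parameter $v^2$ may have either sign. The initial conditions are

$$
\dot\sigma_k(0)=0,\qquad \sigma_k^2(0)=s(|k|),\tag{2.2}
$$

where $s$ is a fixed piecewise continuous function, bounded above and away from zero. A sudden quench from a ground state of mass $m_0>0$ is the case $s=1/(2\sqrt{k^2+m_0^2})$.

We introduce

$$
F_\infty(z)=1+\frac{\lambda_b}2\int_k\frac{s}{k^2-z},\qquad G_\infty(z)=z+m_b^2+\frac{\lambda_b}2\int_k\Big(s+\frac1{4s(k^2-z)}\Big),
$$

and the constants

$$
A=F_\infty(0),\qquad B=-G_\infty(0)=\lambda_b(v^2-v_c^2),\qquad v_c^2=\frac12\int_k\frac1s\Big(s-\frac1{2|k|}\Big)^2 .
$$

The value $v_c^2$ is the known dynamical critical point [3,4].

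Both $F_\infty$ and $G_\infty$ increase from $-\infty$ on $(1,\infty)$. Each has one zero there, called $f_\infty$ and $e_\infty$ respectively. With $y=f_\infty\cos^2\phi+e_\infty\sin^2\phi$, put

$$
\chi=\frac1{\sqrt{f_\infty e_\infty}}\;\frac{\int_0^{\pi/2}y^{1/2}\,d\phi}{\int_0^{\pi/2}y^{-1/2}\,d\phi},\qquad C_*=4\pi\chi\sqrt{\frac{6A\,(v^2-v_c^2)}{5\lambda_b}}\quad(v^2>v_c^2).\tag{2.3}
$$

The factor $\chi$ accounts for a spectral gap that the sharp cutoff opens above $z=1$.

### B. Three rigorous results

A bar denotes the infinite-time average, and "fraction of time" refers to the same limit. The constants $c,C$ depend neither on $L$ nor on time, and $o(1)$ refers to $L\to\infty$. We call $(v^2,\lambda_b)$ *generic* if it lies outside a Lebesgue-null set, defined in section III C, which depends only on $s$.

**Theorem 1.**

(a) *If $v^2<v_c^2$, then $\sigma_0(t)\le C$ for all $t$ and all large $L$.*

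(b) *If $v^2>v_c^2$ and the parameters are generic, then*

$$
2(v^2-v_c^2)-o(1)\ \le\ \limsup_{t\to\infty}\frac{\sigma_0^2(t)}{L^3}\ \le\ 2A\,(v^2-v_c^2)+o(1).
$$

(c) *In case (b), for each $0<\varrho<2(v^2-v_c^2)$, the fraction of time during which $\sigma_0^2\ge\varrho L^3$ is $\exp(-L^{2+o(1)})$.*

**Theorem 2.** *Let $v^2>v_c^2$, with no genericity assumption. Uniformly in $t_0$ and $T>0$,*

$$
\frac1T\int_{t_0}^{t_0+T}\sigma_0^2\,dt=\big(C_*+o(1)\big)\frac{L^2}{\sqrt{\log L}}+O\Big(\frac{L^3}{T}\Big).
$$

*Moreover, for $k=2\pi n/L$ with $n\in\mathbb Z^3$ fixed, $\overline{\sigma_k^2}\sim\overline{\sigma_0^2}/r_3(n^2)$. Here $r_3$ counts representations as a sum of three squares.*

**Theorem 3.** *Let $v^2>v_c^2$ and let the parameters be generic. For $\frac12\le p\le1$, the fraction of time during which $\sigma_0\le L^p$ tends to $2p-1$.*

We shall use the following classical facts [10].

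- **(N1)** $r_3(n)>0$ unless $n=4^a(8m+7)$. Hence the represented integers have density $5/6$, and consecutive ones differ by at most 3.
- **(N2)** For every $\epsilon>0$ and $n\ge1$, $r_3(n)\le C_\epsilon n^{1/2+\epsilon}$. For $n\equiv1\pmod4$, Siegel's theorem also gives $r_3(n)\ge c_\epsilon n^{1/2-\epsilon}$.

## III. Large $N$ dynamics as a band problem

### A. Definitions

Put $\Delta=(2\pi/L)^2$ and $\ell=\log L$. The distinct values of $k^2$ are the *levels* $a_j=n_j\Delta$, with $0=a_0<\dots<a_J=1$. We set $a_{J+1}=\infty$. All modes of one level share a width $\sigma_j$, with $\sigma_j^2(0)=s_j$. Energy conservation keeps the widths finite and positive for all times.

With $\kappa_j=\lambda_br_3(n_j)/2L^3$ and $p_j=\dot\sigma_j^2+1/4\sigma_j^2$, define

$$
F=1+\sum_j\frac{\kappa_j\sigma_j^2}{a_j-z},\qquad K=\sum_j\frac{\kappa_j\sigma_j\dot\sigma_j}{a_j-z},\qquad G=z+m_b^2+\sum_j\kappa_j\Big(\sigma_j^2+\frac{p_j}{a_j-z}\Big).
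$$

Eq. (2.1) gives $(\sigma_j\dot\sigma_j)^{\textstyle\cdot}=p_j-(a_j+M^2)\sigma_j^2$ and $\dot p_j=-2(a_j+M^2)\sigma_j\dot\sigma_j$. Since $M^2=m_b^2+2\sum_j\kappa_j\sigma_j^2$, it follows that

$$
\dot F=2K,\qquad\dot K=G-(z+M^2)F,\qquad\dot G=-2(z+M^2)K .\tag{3.1}
$$

Hence $R(z)=FG-K^2$ is conserved. This is the spectral function of [4,5]. Because $K$ vanishes initially, it factorizes (compare [6]):

$$
R(z)=F(z,0)\,G(z,0).
$$

Both $F$ and $G$ increase between their poles. So $F(\cdot,t)$ has one zero $\mu_j(t)$ in each interval $(a_j,a_{j+1})$, and we write $f_j=\mu_j(0)$. Likewise $G(\cdot,0)$ has one zero $e_j$ in each such interval, and one more zero $e_{-1}<0$. Thus

$$
F=\prod_{j=0}^J\frac{\mu_j-z}{a_j-z},\qquad G(z,0)=(z-e_{-1})\prod_{j=0}^J\frac{e_j-z}{a_j-z}.
$$

The residues at $z=0$ give

$$
W\equiv\kappa_0\sigma_0^2=\mu_0\prod_{j\ge1}\frac{\mu_j}{a_j},\qquad\frac{\kappa_0}{4s_0}=|e_{-1}|\,e_0\prod_{j\ge1}\frac{e_j}{a_j}.\tag{3.2}
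$$

The condensate density is $\sigma_0^2/L^3=2W/\lambda_b$.

### B. Static properties

Let $\alpha_j=\min(f_j,e_j)$, $\beta_j=\max(f_j,e_j)$ and $\beta_{-1}=e_{-1}$. We call $[\alpha_j,\beta_j]$ the $j$-th *gap* and $\mathcal B_j=[\beta_{j-1},\alpha_j]\ni a_j$ the $j$-th *band*. The spectrum is

$$
\mathcal B=\bigcup_{j=0}^J\mathcal B_j\cup[\beta_J,\infty).
$$

Since $R(\mu_j)=-K(\mu_j)^2\le0$, each $\mu_j(t)$ stays in its gap. Convergence of Riemann sums gives $f_J\to f_\infty$ and $e_J\to e_\infty$.

No band is very short. Within $\Delta/2$ of $a_j$, the pole terms of $F(z,0)$ and $G(z,0)$ have modulus at least $cL^{-3}/|z-a_j|$, while the remaining terms are $O(L^2)$. Therefore

$$
\mathcal B_j\supset[a_j-cL^{-5},\,a_j+cL^{-5}]\qquad(0\le j\le J).\tag{3.3}
$$

For the low bands we need more. Fix $0<\eta<1$, let $z$ be complex with $|z|\le L^{-\eta}$, and let $a_j$ be the level nearest to $z$. Then, uniformly,

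$$
F(z,0)=A+\frac{\kappa_js_j}{a_j-z}+o(1),\qquad G(z,0)=-B+\frac{\kappa_j}{4s_j(a_j-z)}+o(1).\tag{3.4}
$$

To see this, consider first the other levels below $2L^{-\eta}$. They satisfy $|a_l-z|\ge\frac12|a_l-a_j|$, so they contribute $O(\ell\max\kappa_l/\Delta)$, which tends to zero by (N2). The higher levels satisfy $|a_l-z|\ge a_l/2$. Their sums converge to the corresponding integrals, because $L^{-3}\sum_{0<|k|\le\delta}k^{-2}\le C\delta$.

If $B>0$, eq. (3.4) locates the band edges for $a_j\le L^{-\eta}$:

$$
\alpha_j-a_j=f_j-a_j\sim\frac{\kappa_js_j}A,\qquad a_j-\beta_{j-1}=a_j-e_{j-1}\sim\frac{\kappa_j}{4s_jB}.\tag{3.5}
$$

In particular $|\mathcal B_j|\asymp r_3(n_j)L^{-3}=o(\Delta)$. The low bands are narrow, and each $\mu_j$ can cross almost the whole interval between two levels.

### C. Out-of-equilibrium dynamics

We recall the Dubrovin–Abel linearization [8], in a form that is analytic in the parameters even when a gap closes. Write $\mu_j=f_j\cos^2\phi_j+e_j\sin^2\phi_j$ with $\phi_j(0)=0$, and let

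$$
w_j(\mu)=\Big|(\mu-e_{-1})\prod_{l\ne j}(\mu-f_l)(\mu-e_l)\Big|^{-1/2}.
$$

A prime will denote $\partial_z$. From $\dot\mu_j=-2K(\mu_j)/F'(\mu_j)$ and $K(\mu_j)^2=-R(\mu_j)$ we get

$$
\dot\phi_j=\Big[w_j(\mu_j)\prod_{l\ne j}|\mu_j-\mu_l|\Big]^{-1}.\tag{3.6}
$$

The motion does not stop at an edge of an open gap, because there $\dot K=G=R'/F'\ne0$. For a closed gap, (3.6) serves as the definition of $\phi_j$.

For $0\le m\le J$ set

$$
\mathcal A_m=\sum_j(-1)^{J-j}\int_0^{\phi_j}\mu_j^m\,w_j(\mu_j)\,d\phi_j,\qquad\Pi_{mj}=(-1)^{J-j}\int_0^\pi\mu_j^m\,w_j(\mu_j)\,d\phi_j .
$$

Lagrange's interpolation identity gives $\dot{\mathcal A}_m=\sum_j\mu_j^m/\prod_{l\ne j}(\mu_j-\mu_l)=\delta_{mJ}$. The matrix $\Pi$ is invertible, since a left null vector would give a polynomial of degree at most $J$ with a zero in each of the $J+1$ gaps.

The map $\phi\mapsto\theta=\Pi^{-1}\mathcal A$ takes $(\mathbb R/\pi\mathbb Z)^{J+1}$ to $(\mathbb R/\mathbb Z)^{J+1}$. Its Jacobian is proportional to the positive density in

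$$
d\mathbb P\propto\prod_{i<j}(\mu_j-\mu_i)\prod_jw_j(\mu_j)\,d\phi_j .\tag{3.7}
$$

It also matches the generating cycles of the two tori, so it is a diffeomorphism. The motion is $\theta=\omega t$, with $\omega=\Pi^{-1}(0,\dots,0,1)^T$.

The $f_j$ and $e_j$ are simple zeros of their respective functions. Hence $\omega$ is real-analytic on the whole half-plane $m_b^2\in\mathbb R$, $\lambda_b>0$. Let $\lambda_b\to0$ at fixed $m_b^2>0$. Then $f_j,e_j\to a_j$ and $e_{-1}\to-m_b^2$, so (3.6) gives $\pi\omega_j\to\sqrt{a_j+m_b^2}$. These functions of $m_b^2$ are linearly independent.

Consequently, for each nonzero integer vector $q$, the analytic function $q\cdot\omega$ vanishes only on a null set. The union of these sets over $q$ and $L$ is the null set of section II B. For generic parameters, Weyl's theorem shows that the orbit is dense in the torus and that fractions of time are given by the probability measure $\mathbb P$.

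Under $\mathbb P$, the conditional density of $\mu_j$ given all the other $\mu_l$ is proportional to

$$
\frac{\Psi_j^-(\mu)\,\Psi_j^+(\mu)}{\sqrt{(\mu-\alpha_j)(\beta_j-\mu)}},\tag{3.8}
$$

where

$$
\Psi_j^-=\frac1{\sqrt{\mu-\beta_{-1}}}\prod_{l<j}\frac{\mu-\mu_l}{\sqrt{(\mu-\alpha_l)(\mu-\beta_l)}},\qquad\Psi_j^+=\prod_{l>j}\frac{\mu_l-\mu}{\sqrt{(\alpha_l-\mu)(\beta_l-\mu)}} .
$$

The logarithmic derivative of the $l$-th factor has modulus at most $\frac12\big|(\mu-\alpha_l)^{-1}-(\mu-\beta_l)^{-1}\big|$. The gaps are disjoint, so these bounds telescope:

$$
|\partial_\mu\log\Psi_j^-|\le\frac1{2(\mu-\beta_{j-1})},\qquad|\partial_\mu\log\Psi_j^+|\le\frac1{2(\alpha_{j+1}-\mu)} .\tag{3.9}
$$

For $j=J$ we have $\Psi_J^+=1$.

### D. Time averages

Let $\mathcal G$ be the Green function of $\mathbb C\setminus\mathcal B$, and let $\gamma$ be its Martin function [11]. Thus $\gamma$ is continuous, vanishes on $\mathcal B$, is positive and harmonic elsewhere, and differs from $\operatorname{Re}\sqrt{-z}$ by a bounded function. Its Riesz measure $\nu$, the density of states, is carried by $\mathcal B$, and

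$$
\gamma(z_1)-\gamma(z_2)=\int\log\Big|\frac{y-z_1}{y-z_2}\Big|\,d\nu(y).\tag{3.10}
$$

Let $S=\sqrt{-R}$ on $\mathbb C\setminus\mathcal B$, taken positive to the left of $\beta_{-1}$. Put

$$
h=\frac KF,\qquad u=\frac SF=\sqrt{\beta_{-1}-z}\,\prod_j\frac{\sqrt{(\alpha_j-z)(\beta_j-z)}}{\mu_j-z}.
$$

The next two identities are finite-time versions of standard relations for the Floquet exponent [9].

By (3.1), $\dot u=-2hu$ and $\dot h+h^2+u^2+z+M^2=0$. Differentiating the second equation in $z$ gives

$$
F/S=-2u'-\partial_t(h'/u).\tag{3.11}
$$

The residue of $u$ at $\mu_j$ is $\frac12\epsilon_j\dot\mu_j$, where $\epsilon_j=-K(\mu_j)/S(\mu_j)=\pm1$. Therefore

$$
\operatorname{Re}u=\gamma+\partial_t\Xi,\qquad\Xi=\frac12\sum_j\epsilon_j\,\mathcal G(z,\mu_j).\tag{3.12}
$$

Indeed, suppose no $\mu_j$ is at an edge of an open gap. Then the two sides have the same poles and vanish on $\mathcal B$. Their difference is bounded and harmonic, hence zero. The sign $\epsilon_j$ changes only at an edge, where $\mathcal G=0$, so $\Xi$ is continuous in $t$ and (3.12) can be integrated.

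For real $z<\beta_{-1}$ we also have

$$
|h'/u|\le|u'/u|\le(\beta_{-1}-z)^{-1}.\tag{3.13}
$$

The second inequality follows from the product formula by telescoping, as in (3.9). For the first, note that $\arg u$ is bounded and harmonic in the upper half-plane, with boundary values in $\{0,-\frac\pi2,-\pi\}$. So $-u$ is a Herglotz function, with atoms $|\dot\mu_j|/2$ at the $\mu_j$. Since $h=\sum_j\dot\mu_j/2(\mu_j-z)$, the Herglotz representation gives $|h'|\le|u'|$.

It follows from (3.10)–(3.13) that, for all parameters and all $z<\beta_{-1}$,

$$
\overline{1/F}=\frac\gamma S,\qquad\overline F=2S\int\frac{d\nu(y)}{y-z},\qquad\int_{t_1}^{t_2}(F-\overline F)\,dt=-S\,\big[\,2\,\Xi'+h'/u\,\big]_{t_1}^{t_2}.\tag{3.14}
$$

The values of $F$ at $J+1$ points determine the $\sigma_j^2$ linearly. Hence all the averages $\overline{\sigma_j^2}$ exist, and the formula for $\overline F$ extends analytically to $\mathbb C\setminus\mathcal B$.

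## IV. Behavior of the zero mode

### A. The largest width

By (3.2), $W$ increases with every $\mu_j$. Its maximum on the torus is therefore

$$
W_{\max}=\beta_0\prod_{j\ge1}\frac{\beta_j}{a_j}.
$$

We have $e_j/a_j\le\beta_j/a_j\le(e_j/a_j)(f_j/a_j)$. Using (3.2) at $t=0$, we obtain

$$
\frac{\beta_0}{e_0}\,\frac{\kappa_0}{4s_0|e_{-1}|}\ \le\ W_{\max}\ \le\ \frac{\beta_0}{e_0}\,\frac{\kappa_0}{4s_0|e_{-1}|}\,\frac{\kappa_0s_0}{f_0}.\tag{4.1}
$$

The last factor tends to $A$, by (3.4).

If $B<0$, eq. (3.4) gives $e_0\asymp f_0\asymp\kappa_0$, while $e_{-1}$ tends to the negative zero of $G_\infty$. Hence $W_{\max}=O(\kappa_0)$, which proves Theorem 1(a).

If $B>0$, eq. (3.5) gives $\beta_0=e_0$ and $\kappa_0/(4s_0|e_{-1}|)\to B$. Hence $B-o(1)\le W_{\max}\le AB+o(1)$. A generic orbit is dense, so $\limsup_{t\to\infty}W=W_{\max}$. This proves Theorem 1(b).

From now on $B>0$.

### B. How often the zero mode condenses

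**Lower bound.** By (3.3) and (3.9), $\Psi_j^-\Psi_j^+$ varies over the gap by at most a factor $L^C$. Hence the event $\beta_j-\mu_j\le L^{-3}(\beta_j-\alpha_j)$ has conditional probability at least $L^{-C'}$, whatever the other variables.

Since $J=O(L^2)$, all these events occur together with probability at least $\exp(-CL^2\ell)$. When they do, $W\ge(1-L^{-3})^{J+1}W_{\max}\ge B-o(1)$. This implies $\sigma_0^2\ge\varrho L^3$ for large $L$.

**Upper bound.** Rewrite (3.2) as $W=\mu_J\prod_{j<J}\mu_j/a_{j+1}$. As $\mu_J\le C$, the inequality $\sigma_0^2\ge\varrho L^3$ forces

$$
\sum_{j<J}\log(a_{j+1}/\mu_j)\le C_1,\tag{4.2}
$$

and every term of the sum is positive.

Fix $0<\eta'<\eta<1$. Consider the indices $j$ with $n_{j+1}\equiv1\pmod4$ and $L^{2-\eta}\le n_{j+1}\le L^{2-\eta'}$. By (3.5) and (N1), their gaps have length $\asymp\Delta$. Let $X_j$ be the indicator that $\mu_j$ lies in the left half of its gap. Then $\log(a_{j+1}/\mu_j)\ge X_j/4n_{j+1}$.

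Take $\mu$ in the right half of the gap and $\mu_*$ in its second quarter. By (3.9),

$$
(\Psi_j^-\Psi_j^+)(\mu)\le C\,(\Psi_j^-\Psi_j^+)(\mu_*)\sqrt{\frac{\Delta}{\alpha_{j+1}-\mu}} .
$$

Integrating (3.8), we find that the right half is at most $C\log(\Delta/|\mathcal B_{j+1}|)$ times as probable as the second quarter. By (3.5) and (N2), $\Delta/|\mathcal B_{j+1}|\le L^2/n_{j+1}$ for large $L$. So, conditionally on all the other variables, $X_j=1$ has probability at least

$$
q_j=\frac{c}{\log(L^2/n_{j+1})},
$$

with $c$ independent of $\eta$ and $\eta'$. Comparison with an integral gives $\sum_jq_j/n_{j+1}=\frac c4\log(\eta/\eta')+o(1)$.

Put $\tau=L^{2-\eta}$, so that $\tau\le n_{j+1}$. Successive conditioning gives

$$
\mathbb E\exp\Big(-\tau\sum_j\frac{X_j}{4n_{j+1}}\Big)\le\exp\Big(-\tau\sum_j\frac{q_j}{8n_{j+1}}\Big).
$$

Choose $\eta'$ so small that $\sum_jq_j/8n_{j+1}\ge C_1+1$. By Markov's inequality, (4.2) then has probability at most $\exp(-L^{2-\eta})$. Since $\eta$ is arbitrary, Theorem 1(c) follows.

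### C. The average width

Two scales now enter:

$$
b=\tfrac65\,\ell\,\Delta,\qquad x_0=2|\beta_{-1}|\asymp L^{-3}.
$$

Write $\nu_j=\nu(\mathcal B_j)$. The following estimates are proved in the appendix.

**Proposition.**

(i) *For fixed $j$, $\nu_j\sim\chi\sqrt b/2\ell$.*

(ii) *$\gamma(-\Delta)\le C\sqrt b$ and $\displaystyle\int\frac{d\nu(y)}{y+\Delta}\le\frac{C\log\ell}{\sqrt b}\le CL$.*

(iii) *For $x_0\le x\le\Delta$ and any points $\mu_j$ in the gaps, $\sum_j\mathcal G(-x,\mu_j)\le C\,[1+\log(x/x_0)]$.*

Fix $j$, and remove from the disc $|z|\le a_j+\Delta/2$ the discs of radius $L^{-5/2}$ around the levels. The remaining region is connected, and on it $S^2=AB+o(1)$ by (3.4). Since $S(-\Delta/2)>0$, we have $S=\sqrt{AB}+o(1)$ throughout.

On the circle $|z-a_j|=L^{-5/2}$, part (ii) gives

$$
\int\frac{d\nu(y)}{y-z}=\frac{\nu_j\,(1+o(1))}{a_j-z}+O(L).
$$

We integrate the formula for $\overline F$ in (3.14) around this circle and use (i):

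$$
\kappa_j\overline{\sigma_j^2}=2\sqrt{AB}\,\nu_j\,(1+o(1))+O(L^{-3/2})\sim\frac{\chi\sqrt{AB\,b}}{\ell}.
$$

Inserting the values of $\kappa_j$, $b$ and $B$ yields

$$
\overline{\sigma_j^2}\sim\frac{C_*}{r_3(n_j)}\,\frac{L^2}{\sqrt\ell}.\tag{4.3}
$$

It remains to treat finite windows. Let $x_0\le x\le\Delta$. Then $S(-x)\le C$ by (3.4). Each $\mathcal G(\cdot,\mu_j)$ is positive and harmonic within distance $x/2$ of $-x$, so Harnack's inequality bounds its gradient at $-x$ by $4\mathcal G(-x,\mu_j)/x$. Eqs. (3.13), (3.14) and part (iii) now give, for all $t_1,t_2$,

$$
\Big|\int_{t_1}^{t_2}\big(F-\overline F\big)(-x)\,dt\Big|\le\frac Cx\,\big[1+\log(x/x_0)\big].\tag{4.4}
$$

A term-by-term comparison shows that

$$
0\le x_0F(-x_0)-W\le2x_0F(-\Delta).
$$

Also $\overline F(-\Delta)\le CL$ by (ii). Applying (4.4) at $x=x_0$ and at $x=\Delta$, we obtain

$$
\Big|\int_{t_0}^{t_0+T}(W-\overline W)\,dt\Big|\le C+CTL^{-2}.
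$$

Dividing by $\kappa_0T$ bounds the difference between the window average of $\sigma_0^2$ and $\overline{\sigma_0^2}$ by $C(L^3/T+L)$. Together with (4.3), this proves Theorem 2.

### D. The typical width

Assume that the parameters are generic. Abbreviate $F_1=F(-\Delta,t)$ and $F_2=F(-2\Delta,t)$.

We first express $\sigma_0$ through $\mu_0$. In the product formula for $F_1$, the factor $j=0$ lies in $[1,2]$. The product of the other factors is within a factor 2 of $\prod_{j\ge1}\mu_j/a_j$, by telescoping. Hence

$$
\sigma_0^2\asymp L^3\mu_0F_1.\tag{4.5}
$$

By (3.14) and (ii), $\overline{F_1}\le CL$ and $\overline{1/F_1}\le C\sqrt\ell/L$. Markov's inequality then shows that $\log F_1/\ell\to1$ in probability.

Next we show that the event $\mathcal E=\{\mu_0>\Delta/2\}$ is rare. Every factor in the product for $F_1/F_2$ is at least 1, and on $\mathcal E$ the factor $j=0$ is at least $6/5$. Therefore

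$$
\frac{\mathbf 1_{\mathcal E}}{F_1}\le5\Big(\frac1{F_2}-\frac1{F_1}\Big).
$$

Between $z=-\Delta$ and $z=-2\Delta$, both $F(z,0)$ and $G(z,0)$ change by $O(1/L)$, because $\sum_{n\in\mathbb Z^3}(1+n^2)^{-2}$ converges. So $S(-2\Delta)/S(-\Delta)=1+O(1/L)$.

By (3.10), (3.14) and (ii), the average of $1/F_2-1/F_1$ is thus at most $C\Delta\log\ell/\sqrt b$. The Cauchy–Schwarz inequality gives

$$
\mathbb P(\mathcal E)^2\le\overline{F_1}\cdot\overline{\mathbf 1_{\mathcal E}/F_1}\le C\,\frac{(\log\ell)^2}{\ell}\longrightarrow0 .
$$

Finally, on $[\alpha_0,\Delta/2]$, eqs. (3.8) and (3.9) show that the conditional density of $\mu_0$ is proportional to

$$
\frac{e^{O(\mu/\Delta)}}{\sqrt{(\mu-\alpha_0)(\mu-\beta_{-1})}},
$$

uniformly in the other variables. Both $\alpha_0$ and $|\beta_{-1}|$ are $\asymp L^{-3}$. The integral of this density up to $m$ is therefore $\log(mL^3)+O(1)$.

Thus $\log\mu_0/\ell$ becomes uniform on $[-3,-2]$. By (4.5), $\log\sigma_0/\ell$ becomes uniform on $[\frac12,1]$, which is Theorem 3.

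## V. Conclusions and Perspectives

We have reached two main conclusions.

The first is that a microscopic zero mode can become macroscopic. This happens above the dynamical critical value of $v^2$, for almost all parameters, and it does not happen below that value. The assertion of [1] that it never happens is therefore false. Their numerical observations are not in conflict with this, since the episodes occupy only a fraction $\exp(-L^{2+o(1)})$ of the time.

The second is that no condensate survives averaging. By Theorem 2, the average of $\sigma_0^2/L^3$ vanishes whenever $L$ and the window length both diverge, in any order and from any starting time. In particular, the nonzero long-time order parameter reported on the lattice in [4] is absent in the present regularization.

On windows of length $\asymp L$ the root-mean-square width is $O(L)$, as seen in [1]. On windows much longer than $L\sqrt{\log L}$ it is asymptotic to $\sqrt{C_*}\,L(\log L)^{-1/4}$. The lowest shells then carry equal total weights, instead of following the $1/k^2$ spectrum of earlier times. Even this average is not the typical value, since Theorem 3 spreads $\sigma_0$ over all scales between $L^{1/2}$ and $L$.

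At vanishing background, the gaussian Hartree–Fock equations of [1] are (2.1) with $3\lambda_b$ in place of $\lambda_b$. The three theorems apply to them as well.

Several questions remain open.

- We have not estimated the time of the first macroscopic episode, nor derived the early linear growth pointwise in time.
- We have not treated the critical point itself, a nonzero background, the lattice dispersion relation, or unbounded profiles $s$ such as the singular one in the appendix of [1].
- All our results concern $N=\infty$. There is no reason to expect the rare recurrences to survive $1/N$ corrections.

## Appendix: Details of the potential-theoretic analysis

We use the Riesz decomposition, Harnack's inequality and harmonic measure as in [11]. Throughout, $B>0$ and $L$ is large.

### 1. An estimate near one band

Let $D_j$ be the disc of radius $6\Delta$ around $a_j$. Let $U\ge0$ be continuous and subharmonic near $\overline{D_j}$, with Riesz measure $\nu_U$, and suppose that $U$ vanishes on $\mathcal B_j$. Then

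$$
U(z)\le C\,\ell\,\nu_U(D_j)\qquad\text{for }|z-a_j|\le3\Delta.\tag{A1}
$$

To prove this, write $U=H-\int g(\cdot,y)\,d\nu_U(y)$, where $g$ is the Green function of $D_j$ and $H\ge U$ is harmonic. Average this identity over the interval (3.3). There $U=0$, and the average of $g(\cdot,y)$ is at most $C\ell$ for every $y$. Harnack's inequality for $H$ then gives (A1).

By (N1), the range in (A1) covers $[a_j,a_{j+1}]$ for $j<J$.

### 2. A priori bounds

Write $\nu[x]=\nu((-\infty,x])$. For $x\ge b$, eq. (3.10) and $\gamma(\beta_{-1})=0$ give

$$
\gamma(z)\le\gamma(-x)\quad\text{for }|z|\le x/2,\qquad\nu[x]\le C\gamma(-x).\tag{A2}
$$

Let $\gamma_*$ be the Martin function of $[\beta_{-1},\alpha_J]\cup[\beta_J,\infty)$. For $x>|\beta_{-1}|$ it satisfies

$$
\frac d{dx}\gamma_*(-x)=\frac{x+c_*}{2\sqrt{(x+\beta_{-1})(x+\alpha_J)(x+\beta_J)}}.
$$

The constant $c_*$ is fixed by the vanishing of the integral across the gap, so that $c_*/\sqrt{\alpha_J\beta_J}\to\chi$. Hence $\gamma_*(-x)\le C\sqrt x$. Also $\gamma_*(-Yb)\sim\chi\sqrt{Yb}$ for fixed $Y$.

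The difference $\gamma-\gamma_*$ is bounded and harmonic off the spectrum of $\gamma_*$. Its boundary values are $\gamma$ on $[0,1]$ and zero elsewhere. We majorize it using the harmonic measure of the slit $[0,\alpha_J]$, whose density seen from $-x$ is

$$
\frac{\sqrt{x(x+\alpha_J)}}{\pi(x+y)\sqrt{y(\alpha_J-y)}}.
$$

Since $\alpha_J-1\ge c$, we obtain for $b\le x\le2$

$$
0\le\gamma(-x)-\gamma_*(-x)\le C\sqrt x\int_0^1\frac{\gamma(y)\,dy}{(x+y)\sqrt y}.\tag{A3}
$$

Fix $Y\ge2$. Put $X=Yb$ and $Q=\max_{X\le x\le2}\gamma(-x)/\sqrt x$. From (A1) and (A2),

$$
\gamma\le Q\sqrt X\ \text{ on }[0,b],\qquad\int_0^y\gamma\le Cb\,\nu[y+6\Delta]\le CbQ\sqrt{\max(y,X)}\quad(y\le1).
$$

For $x\ge X$, split the integral in (A3) into $[0,b]$, $[b,X]$ and dyadic intervals beyond $X$. The three parts are at most $2Q/\sqrt Y$, $CQ/\sqrt Y$ and $CQ/Y$.

Thus $Q\le C+CQ/\sqrt Y$. So $Q\le C$ as soon as $Y$ exceeds a constant $Y_0$. For $x>2$, the maximum principle gives $\gamma(-x)-\gamma_*(-x)\le\max_{[0,1]}\gamma\le C$. We conclude that

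$$
\gamma(z)\le C\sqrt{b+|z|},\qquad\nu[x]\le C\sqrt{b+x}\quad(x\ge0),\tag{A4}
$$

and, with $C$ independent of $Y\ge Y_0$,

$$
\limsup_{L\to\infty}\Big|\frac{\gamma(-Yb)}{\sqrt b}-\chi\sqrt Y\Big|\le C.\tag{A5}
$$

### 3. The scaling limit

Fix $Y$ and let $a_j\le Yb$. By (3.5), $\log(\Delta/|\mathcal B_j|)=\ell+O(\log\ell)$, and the disc $|z-a_j|<\Delta/2$ meets no other band. Use the Riesz decomposition of $\gamma$ in this disc and average it over $\mathcal B_j$, where $\gamma=0$. This gives

$$
\ell\,\nu_j=(1+o(1))\,\hat\gamma_j,\tag{A6}
$$

where $\hat\gamma_j$ is the mean of $\gamma$ on the boundary circle.

By (A4), $\nu_j\le C_Y\sqrt b/\ell$. We sum this bound over $a_j\le b$ and use (A4) for the remaining bands. The result is $\int d\nu/(y+\Delta)\le C\log\ell/\sqrt b$. The bound on $\gamma(-\Delta)$ is contained in (A4), so part (ii) is proved.

Every sequence of values of $L$ has a subsequence along which $\gamma(-b)/\sqrt b$ converges and the measures $b^{-1/2}\nu(b\,\cdot)$ converge vaguely. The limit measure $\nu_\infty$ is carried by $[0,\infty)$. It has a locally bounded density, by the bound on $\nu_j$.

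The tails are controlled by (A4). So, off $[0,\infty)$, the functions $\gamma(b\zeta)/\sqrt b$ converge to

$$
\Gamma(\zeta)=\Gamma(-1)+\int\log\frac{|y-\zeta|}{y+1}\,d\nu_\infty(y).
$$

This function is locally Hölder continuous on $\mathbb C$, and $0\le\Gamma\le C\sqrt{1+|\zeta|}$.

By (3.10),

$$
\hat\gamma_j=\gamma(-b)+\int\log\frac{\max(|y-a_j|,\Delta/2)}{y+b}\,d\nu(y).
$$

The bands within $\delta b$ of $a_j$ contribute at most $\sqrt b\,[C_Y\delta\log(1/\delta)+o(1)]$ in modulus. Letting $\delta\to0$ after $L\to\infty$, and using (A6), we obtain

$$
\nu_j=\frac{\sqrt b}\ell\,\big[\Gamma(a_j/b)+o(1)\big]\qquad\text{uniformly for }a_j\le Yb.\tag{A7}
$$

By (N1) and the choice of $b$, the interval $[by_1,by_2]$ contains $(y_2-y_1+o(1))\,\ell$ levels. Therefore

$$
d\nu_\infty=\Gamma(y)\,dy\quad(y>0),\qquad\Gamma(-Y)=\chi\sqrt Y+O(1),\tag{A8}
$$

where the second relation is (A5). Equations of this type are familiar as dispersion relations of soliton gases [12].

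### 4. The value at the edge

Write $\zeta=\xi+i\tau$ and define

$$
\Phi(\zeta)=\int_0^\infty\frac{\Gamma(y)\,dy}{y-\zeta}=-\partial_\xi\Gamma+i\,\partial_\tau\Gamma .
$$

Let $P$ denote Poisson extension to the upper half-plane. The growth bound implies $\Gamma=P[\Gamma]$, and (A8) implies $\partial_\tau\Gamma=\pi P[\Gamma\mathbf 1_{y>0}]$. Hence $\Gamma-\pi^{-1}\partial_\tau\Gamma=P[\Gamma\mathbf 1_{y<0}]$. Integrating in $\tau$,

$$
\Gamma(\zeta)=\pi\int_0^\infty e^{-\pi r}\,P[\Gamma\mathbf 1_{y<0}](\zeta+ir)\,dr .
$$

The function $\Gamma\mathbf 1_{y<0}$ is nonincreasing on $\mathbb R$, because $\Phi\ge0$ on the negative axis. So $\partial_\xi\Gamma\le0$. The same formula shows that $\Gamma(\xi)=O(\xi^{-1/2})$ as $\xi\to+\infty$.

It follows that $\Phi$ maps the upper half-plane into the closed first quadrant. Then $\Phi^2$ is a Herglotz function, positive on the negative axis and vanishing at $-\infty$. Hence

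$$
\Phi(\zeta)^2=\int_{[0,\infty)}\frac{dm(y)}{y-\zeta}
$$

for some positive measure $m$.

Since $\Gamma$ is Hölder continuous, $\Phi$ extends continuously to $(0,\infty)$, with boundary value $-\Gamma'+i\pi\Gamma$. At the origin it diverges at most logarithmically, so $m$ has no atom there. Therefore $dm=-2\Gamma\Gamma'\,dy$, and the total mass of $m$ is $\Gamma(0)^2$.

The total mass also equals $\lim_{Y\to\infty}Y\Phi(-Y)^2$. Now $\Phi(-Y)=\frac d{dY}\Gamma(-Y)$ is monotone, so (A8) gives $\Phi(-Y)\sim\chi/2\sqrt Y$. We conclude that

$$
\Gamma(0)=\chi/2 .
$$

This value does not depend on the subsequence. With (A7), it proves part (i).

### 5. The sum of Green functions

Let $\mathcal G_0$ be the Green function of the complement of $\mathcal B_0$ in the Riemann sphere, and put $g_x=\mathcal G_0(-x,\infty)$. Since $|\mathcal B_0|\asymp x_0$,

$$
g_x\le C\,[1+\log(x/x_0)],\qquad\mathcal G_0(\beta_0,\infty)\ge\ell-C .
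$$

Every single term obeys $\mathcal G(-x,\mu_j)\le\mathcal G_0(-x,\mu_j)\le g_x$. For the last inequality, map the complement of $\mathcal B_0$ onto the unit disc, with $\infty\mapsto0$, $-x\mapsto-p$ and $\mu_j\mapsto q$, where $p,q>0$. The inequality then reads $\log\frac{1+pq}{p+q}\le\log\frac1p$. We use this bound for $j=J$ and for the boundedly many $j$ with $n_j<8$.

For the other indices, apply (A1) to $U=\mathcal G(-x,\cdot)$. Away from $-x$, the Riesz measure of $U$ is the harmonic measure seen from $-x$. The discs $D_j$ avoid $-x$ and $\mathcal B_0$, and they have bounded overlap. So these terms sum to at most $C\ell$ times the harmonic measure of $\mathcal B\setminus\mathcal B_0$.

By the maximum principle, that harmonic measure is at most $g_x/\mathcal G_0(\beta_0,\infty)\le Cg_x/\ell$. The whole sum is therefore at most $Cg_x$, which proves part (iii).
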